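\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,hyperref}

\title[GL(2) geometry in every degree]{Integrable GL(2) Geometry in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pair}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
A $GL(2)$-structure of degree $n$ is a field of rational normal cones on a manifold of dimension $n+1$. It is $k$-integrable if it has many $k$-dimensional submanifolds spanned by lines of the cones. Smith related the 2,3-integrable structures of degree 4 to the roots of binary octics and to integrable Hessian PDEs in three variables.

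This article classifies the integrable structures of every degree $n\geq4$. Each non-flat one is locally a moduli space of embeddings of a finite scheme of length $n+4$ in the projective line. For $n\geq5$ it is enough to assume $k$-integrability for one $k$ with $2\leq k\leq n-2$, and this range is sharp. In even degree, a structure comes from a system of Hessian PDEs if and only if it is 2-integrable, and the system is unique up to equivalence.

This yields a period formula for all the non-flat integrable systems, including every degenerate equation in three variables.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A dispersionless PDE in three or more variables is usually called integrable if it has many hydrodynamic reductions. For a hyperbolic equation $F(u_{ij})=0$ in three variables, Ferapontov, Hadjikos and Khusnutdinova \cite{FHK} made this condition geometric. The hypersurface $F^{-1}(0)$ carries a $GL(2)$-structure of degree 4, which is always 2-integrable. It is also 3-integrable exactly when the equation is integrable.

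Smith \cite{Smith} proved that a 2,3-integrable structure of degree 4 is locally determined by one value of its torsion, a binary octic. He sorted the structures by the root type of the octic, and showed that each comes from a PDE. His thesis \cite{Thesis} treats degrees 5 through 20 as far as their structure equations, and conjectures similar classifications in higher degree. These classifications are left open in \cite[Section 7]{Smith}, where the link with roots is reported to fail, apparently, for $n\geq5$. Later, Cl\'ery and Ferapontov \cite{CF}, building on Odesskii and Sokolov \cite{OS}, identified the generic integrable equation of degree 4 with the genus 3 hyperelliptic divisor. Equations for the torsion and curvature in degree 3 appear in \cite{DFKN}.

The purpose of this article is to give the classification in every degree $n\geq4$, under the weakest integrability hypothesis, with explicit models. The link with roots holds in every degree. The sections and their main results, stated informally, are as follows.

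Section~\ref{background} gives the definitions. Section~\ref{connection} constructs a connection whose torsion is a binary form $T$ of degree $n+4$. Sections~\ref{2int} and~\ref{3int} compare the integrability conditions and derive the structure equations.
\newtheorem*{thmA}{Theorems~\ref{thm2} and~\ref{thm3}}
\begin{thmA}
If $n\geq5$, a structure that is $k$-integrable for one $k$ with $2\leq k\leq n-2$ is $k$-integrable for every $k$. The same holds for a 2,3-integrable structure of degree 4.
\end{thmA}
Proposition~\ref{sharp} shows that $k=n-1$ is not enough, in any degree $n\geq4$.

Section~\ref{moduli} contains the classification.
\newtheorem*{thmB}{Theorem~\ref{classification}}
\begin{thmB}
A connected integrable structure of degree $n\geq4$ is either flat or locally equivalent to the space of embeddings of a finite scheme of length $n+4$ in $\mathbb P^1$, taken modulo $PGL(2,\R)$. The scheme is the zero scheme of $T$.
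\end{thmB}
Each leaf-equivalence class is swept out by a single connected structure. In degree 4 there are 63 classes. This corrects the count of 55 in \cite{Smith}, which overlooks the cyclic order of the real roots.

Section~\ref{PDEs} returns to PDEs.
\newtheorem*{thmC}{Theorems~\ref{embed} and~\ref{periods}}
\begin{thmC}
A structure of degree $2N-2\geq4$ arises locally from a system of Hessian PDEs in $N$ variables if and only if it is 2-integrable. The system is unique up to $CSp(N)$. If the structure is integrable and not flat, the system says that the Hessian is a regularized period matrix of the possibly singular curve $w^2=T$.
\end{thmC}
For $N=3$ this removes the hypothesis of 3-integrability from \cite[Theorem 6.3]{Smith}, and extends the theorem of \cite{CF} from octics with distinct roots to all nonzero octics. Structures that are assumed to be embeddable are studied in \cite{SmithII}.

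Several ideas are borrowed. Equation~\eqref{bracket} is a form of Odesskii's bracket relation for Gibbons--Tsarev systems \cite{GT,Od}. He notes that the Jacobi identity gives the remaining compatibility condition when six vectors are independent \cite[Remark 3.1]{Od}, and he also expands that condition along a diagonal, as is done below. The models of Section~\ref{moduli} are, in coordinates, the rational Gibbons--Tsarev systems of \cite{OS} and their degenerations by colliding points \cite[Section 3]{Od}. What is proved here is that there are no others. No novelty is claimed for the form of the structure equations when $n\leq20$. The period formula uses the classical methods of Riemann, Schiffer and Rauch; compare the Grunsky coefficients in \cite{TT}. No computer algebra is needed.

\section{Background}\label{background}

Throughout, $n\geq4$, and everything is real and smooth unless stated otherwise. Let $\cP_d$ be the space of polynomials of degree at most $d$ in one variable. They are regarded as binary forms of degree $d$, so a polynomial of lower degree has a root at $\infty$.

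\begin{defn}
A $GL(2)$\textbf{-structure} of degree $n$ on $M^{n+1}$ is a field of rational normal cones $\mathbf C_x\subset T_xM$. A \textbf{frame} at $x$ is a polynomial $X(p)=\sum_{a=0}^np^aX_a$ such that $X_0,\dots,X_n$ is a basis of $T_xM$ and $\mathbf C_x$ is the union of the lines $\R X(p)$ and $\R X_n$.
\end{defn}

The frames form a principal bundle $\cB\to M$, whose group $G$ consists of the substitutions
\begin{equation}\label{action}
X(p)\mapsto\lambda\,(cp+d)^nX\Big(\frac{ap+b}{cp+d}\Big),\qquad\lambda\neq0,\quad ad-bc=\pm1.
\end{equation}
With exponent $n+4$, the same formula defines an action of $G$ on $\cP_{n+4}$. The Lie algebra of $G$ acts on frames by the operators $\xi(p)\partial_p-\frac n2\xi'(p)+\lambda$, with $\xi\in\cP_2$ and $\lambda\in\R$. A structure is \textbf{flat} if it is locally equivalent to a constant cone on a vector space.

A frame identifies $T_x^*M$ with $\cP_n$ by $\pair{P,X(p)}=P(p)$. The variable of a covector $P$ is written $\zeta$. By Hermite interpolation, for distinct $p_i$ the vectors
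\begin{equation}\label{hermite}
X(p_1),\dots,X(p_k),\ X'(p_1),\dots,X'(p_j)\qquad(j\leq k,\ j+k\leq n+1)
\end{equation}
are linearly independent.

\begin{defn}[Integrability]
A $k$-plane in $T_xM$ is $k$\textbf{-secant} if it is spanned by vectors of $\mathbf C_x$. A submanifold is $k$-secant if all its tangent spaces are. The structure is $k$\textbf{-integrable} if every $k$-secant plane is tangent to a $k$-secant submanifold. It is \textbf{integrable} if it is $k$-integrable for every $k$.
\end{defn}

For $k=1$, $n$ and $n+1$, $k$-integrability is automatic. Fix a local frame field $X$, and let $\Sigma$ be $k$-secant with $k\leq n$. The annihilator of $T_x\Sigma$ consists of the multiples of a form of degree $k$ with distinct real roots $p_1,\dots,p_k$. These roots are smooth functions on $\Sigma$, and they can be made finite by the choice of $X$. The vector fields $V_i=X(p_i)$ span $T\Sigma$, and
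\begin{equation}\label{VV}
[V_i,V_j]=[X(p_i),X(p_j)]+(V_ip_j)X'(p_j)-(V_jp_i)X'(p_i).
\end{equation}
Here and below, $p$ and $q$ are held constant in $[X(p),X(q)]$. This leads to the condition
\begin{equation}\label{B}
[X(p),X(q)]\in\spn\{X(p),X'(p),X(q),X'(q)\}\quad\text{for all }p\neq q.
\end{equation}
It does not depend on the frame field. It says that $[X(p),X(q)]$ is annihilated by all multiples of $(\zeta-p)^2(\zeta-q)^2$ in $\cP_n$.

\section{A Preferred Connection}\label{connection}

Suppose that \eqref{B} holds. By \eqref{hermite}, there are unique functions $f(p,q)$ and $h(p,q)$, depending also on $x\in M$, such that
\begin{equation}\label{bracket}
[X(p),X(q)]+W(p,q)-W(q,p)=0,\qquad W(p,q)=f(p,q)X'(q)+h(p,q)X(q).
\end{equation}

\begin{lemma}\label{poles}
There is a function $T$ with values in $\cP_{n+4}$ such that, modulo polynomials in $p$ and $q$,
\begin{equation}\label{polar}
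f\equiv\frac{T(q)}{p-q},\qquad h\equiv\frac{2T(q)}{(p-q)^2}+\frac{T'(q)}{p-q}.
\end{equation}
As $p\to\infty$, both $f$ and $h$ are $O(p^n)$. As $q\to\infty$, $f=O(q^2)$ and $h+\frac n2f_q=O(1)$.
\end{lemma}

\begin{proof}
Put $\epsilon=p-q$ and $\tau=[X(p),X(q)]$. Then $\tau$ is a polynomial of degree at most $n$ in each of $p$ and $q$, and it is divisible by $\epsilon$. If $(\zeta-p)^2$ divides $P\in\cP_n$, then \eqref{bracket} gives
\[
fP'(q)+hP(q)=-\pair{P,\tau}.
\]
The choices $P=(\zeta-p)^2(\zeta-q)$ and $P=(\zeta-p)^2$ show that $\epsilon f$ and $\epsilon^2h$ are polynomials, and that $f,h=O(p^n)$. The choice $P=\zeta^{n-3}(\zeta-p)^2(\zeta-q)$ gives $f=O(q^2)$. The choice $P=\zeta^{n-2}(\zeta-p)^2$ then gives $h+nf/q=O(1)$, which is the last estimate.

Thus $\epsilon f$ has bidegree at most $(n+1,3)$. Let $T\in\cP_{n+4}$ be its restriction to the diagonal, and write $h\equiv h_2(q)\epsilon^{-2}+h_1(q)\epsilon^{-1}$. The polar part of $W(p,q)-W(q,p)$ at $\epsilon=0$ is
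\[
\epsilon^{-1}\big((2T-h_2)X'+(2h_1-h_2')X\big)(q).
\]
It vanishes by \eqref{bracket}, so $h_2=2T$ and $h_1=T'$.
\end{proof}

For $T\in\cP_{n+4}$, let $T_j(p,q)$ be its polarization of degree $j$ in $q$. It is linear in $T$, and equals $(ap+b)^{n+4-j}(aq+b)^j$ when $T=(ap+b)^{n+4}$. On the diagonal, $T_j=T$ and $\partial_pT_j=\frac{n+4-j}{n+4}T'$. Set
\[
f_T=\frac{T_3}{p-q},\qquad h_T=-\frac n2\,\partial_qf_T+\frac{n+4}2\,\frac{T_2}{(p-q)^2},\qquad W_T=f_TX'(q)+h_TX(q).
\]
The functions $f_T$ and $h_T$ have the polar parts and growth listed in Lemma~\ref{poles}.

\begin{thm}[Preferred connection]\label{conn}
If \eqref{B} holds, there is a unique $G$-connection whose torsion has the form
\begin{equation}\label{tor}
\mathrm{Tor}(X(p),X(q))=W_T(p,q)-W_T(q,p).
\end{equation}
The form $T$ is that of Lemma~\ref{poles}, and it defines an equivariant map $T:\cB\to\cP_{n+4}$.
\end{thm}

\begin{proof}
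By Lemma~\ref{poles}, $\xi=f-f_T$ is a polynomial of bidegree at most $(n,2)$. Likewise $\lambda=h-h_T+\frac n2\xi_q$ is a polynomial of degree at most $n$ in $p$ alone. Hence
\[
\nabla_{X(p)}X(q)=-\big(\xi\,\partial_q-\tfrac n2\xi_q+\lambda\big)X(q)
\]
defines a $G$-connection, and \eqref{bracket} is equivalent to \eqref{tor}. Conversely, a $G$-connection satisfying \eqref{tor} gives a solution $(f,h)$ of \eqref{bracket}. So the connection and $T$ are unique.

The right side of \eqref{tor} is built from polarizations, from $p-q$, and from the Lie derivative $f_TX'-\frac n2(\partial_qf_T)X$. It is therefore covariant when \eqref{action} is applied to both $X$ and $T$. By uniqueness, the connection is independent of the frame field and $T$ is equivariant.
\end{proof}

\section{2-Integrability}\label{2int}

Secant submanifolds will be obtained from the Gibbons--Tsarev system
\begin{equation}\label{GT}
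\partial_ix=\phi_iX(p_i),\qquad\partial_ip_j=\phi_if(p_i,p_j),\qquad\partial_i\phi_j=\phi_i\phi_jh(p_i,p_j)\qquad(i\neq j)
\end{equation}
for functions $x\in M$, $p_j$ and $\phi_j$ of $s^1,\dots,s^k$, where $\partial_i=\partial/\partial s^i$.

The existence theorem needed is due to Darboux \cite[Livre III, Ch.~I, Th\'eor\`eme III]{Darboux}; see \cite{BJK} for a proof in any number of variables. Suppose that a system prescribes $\partial_iu_\alpha$, for each unknown $u_\alpha$ and each $i$ in a set $I_\alpha$, as a smooth function of the unknowns. Suppose that, for distinct $i,j\in I_\alpha$, the system determines both $\partial_j\partial_iu_\alpha$ and $\partial_i\partial_ju_\alpha$, and that they agree identically. Then data for each $u_\alpha$ on $\{s^i=0:i\in I_\alpha\}$ extend to a unique local solution.

In \eqref{GT} the data are $x(0)$, and $p_j$ and $\phi_j$ on the $s^j$-axis. If the $p_j(0)$ are distinct, $\phi_j(0)=1$ and $k\leq n+1$, then $x$ parametrizes a $k$-secant submanifold. Its tangent plane at $x(0)$ can be any $k$-secant plane.

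\begin{thm}\label{thm2}
A structure is 2-integrable if and only if \eqref{B} holds. If it is $k$-integrable for some $k$ with $2\leq k\leq n-2$, then it is 2-integrable.
\end{thm}

\begin{proof}
Suppose it is $k$-integrable with $2\leq k\leq n-2$, and let $p_1,\dots,p_k$ be distinct. By \eqref{VV}, the vector $[X(p_1),X(p_2)]$ is annihilated by every multiple in $\cP_n$ of
\[
(\zeta-p_1)^2(\zeta-p_2)^2\prod_{i=3}^k(\zeta-p_i).
\]
This polynomial has degree $k+2\leq n$. As $p_3,\dots,p_k$ vary, the last product spans $\cP_{k-2}$. Thus \eqref{B} holds. Conversely, for $k=2$ the only compatibility condition of \eqref{GT} is $\partial_1\partial_2x=\partial_2\partial_1x$, which is \eqref{bracket}.
\end{proof}

\begin{prop}\label{sharp}
On $\{x_1>0\}\subset\R^{n+1}$, with coordinates $x_0,\dots,x_n$, the frame
\[
X(p)=x_1\frac{\partial}{\partial x_0}+\sum_{a=1}^np^a\frac{\partial}{\partial x_a}
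\]
defines a structure that is $(n-1)$-integrable but not 2-integrable.
\end{prop}

\begin{proof}
Here $[X(p),X(q)]=(p-q)X(0)/x_1$. By \eqref{hermite}, this violates \eqref{B} when $p,q\neq0$.

For $c\in\R^n$ consider the two functions
\[
c_1x_0+c_2x_1+\dots+c_nx_{n-1},\qquad\tfrac12c_1x_1^2+c_2x_2+\dots+c_nx_n.
\]
Their differentials are the covectors $P_c=c_1x_1+c_2\zeta+\dots+c_n\zeta^{n-1}$ and $\zeta P_c$. The $(n-1)$-secant planes are exactly the annihilators of the pairs $P,\zeta P$, where $P\in\cP_{n-1}$ has $n-1$ distinct real roots, one of which may be $\infty$. Given such a $P$ at a point, choose $c$ with $P_c=P$ there. The roots of $P_c$ stay real and distinct nearby, so the joint level set of the two functions is $(n-1)$-secant.
\end{proof}

\section{3-Integrability}\label{3int}

Assume \eqref{B}. For a function $\Phi(r,q)$ depending also on $x$, put
\[
(D_p\Phi)(r,q)=X(p)\Phi+f(p,r)\Phi_r+f(p,q)\Phi_q+h(p,r)\Phi,
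\]
and define
\[
R(p,r,q)=(D_pf)(r,q)-(D_rf)(p,q),\qquad S(p,r,q)=(D_ph)(r,q)-(D_rh)(p,q).
\]
Let $Y_i$ be the vector field on the space of $(x,p_1,\dots,p_k,\phi_1,\dots,\phi_k)$ that acts as $\partial_i$ does in \eqref{GT}, with $Y_ip_i=Y_i\phi_i=0$. By \eqref{bracket}, $[Y_i,Y_j]$ kills functions on $M$. Also
\begin{equation}\label{YY}
[Y_1,Y_2]\,p_3=\phi_1\phi_2R(p_1,p_2,p_3),\qquad[Y_1,Y_2]\,\phi_3=\phi_1\phi_2\phi_3S(p_1,p_2,p_3).
\end{equation}
Applying the Jacobi identity for $Y_1,Y_2,Y_3$ to functions on $M$ gives
\begin{equation}\label{jacobi}
\sum_{\mathrm{cyclic}}\big(R(p_1,p_2,p_3)X'(p_3)+S(p_1,p_2,p_3)X(p_3)\big)=0.
\end{equation}
In particular, $R=0$ implies $S=0$.

\begin{thm}\label{thm3}
A 2-integrable structure is integrable if and only if $R=0$. This always holds if $n\geq5$. If $n=4$, it holds if and only if the structure is 3-integrable.
\end{thm}

\begin{proof}
If $R=0$, then \eqref{bracket} and \eqref{YY} show that \eqref{GT} is compatible for every $k$. So the structure is integrable. If $n\geq5$, the six vectors in \eqref{jacobi} are independent, so $R=0$.

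Now let $n=4$, and let $\Sigma$ be 3-secant. The vectors $V_1,V_2,V_3,X'(p_i),X'(p_j)$ are independent, and $[V_i,V_j]$ is tangent to $\Sigma$. Comparing \eqref{VV} with \eqref{bracket} gives
\[
V_ip_j=f(p_i,p_j),\qquad[V_i,V_j]=h(p_j,p_i)V_i-h(p_i,p_j)V_j\qquad(i\neq j).
\]
Applied to $p_3$, the formula for $[V_1,V_2]$ reads $R(p_1,p_2,p_3)=0$ on $\Sigma$. Hence 3-integrability implies $R=0$.
\end{proof}

In degree 4 both hypotheses are needed. Proposition~\ref{sharp} is 3-integrable only, and a non-integrable hyperbolic Hessian equation is 2-integrable only \cite{FHK}.

\begin{thm}[Structure equations]\label{structure}
For an integrable structure, $\nabla_{X(p)}T=J_p(T)$, where
\begin{equation}\label{J}
J_p(T)(q)=-f_T\,T'(q)+\frac{n+4}2\Big(\partial_qf_T-\frac{T_2}{(p-q)^2}\Big)T(q).
\end{equation}
The curvature of $\nabla$ is a quadratic function of $T$, and this function depends only on $n$.
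\end{thm}

\begin{proof}
Expand $R(p,r,q)$ in $\epsilon=r-q$, using \eqref{polar}. Write $f,f_q,h$ for the values at $(p,q)$, and $T,T'$ for the values at $q$. The four terms of $(D_pf)(r,q)$ have polar parts
\[
\frac{X(p)T}{\epsilon},\qquad-\frac{fT}{\epsilon^2}-\frac{f_qT}{\epsilon},\qquad\frac{fT}{\epsilon^2}+\frac{fT'}{\epsilon},\qquad\frac{hT}{\epsilon}.
\]
The polar part of $(D_rf)(p,q)$ is $f_qT/\epsilon$. So $R=0$ implies
\begin{equation}\label{transport}
X(p)T+fT'+(h-2f_q)T=0.
\end{equation}

Given $x\in M$, choose a frame field whose connection form $(\xi,\lambda)$ vanishes at $x$. At $x$ one then has $f=f_T$, $h=h_T$ and $X(p)T=\nabla_{X(p)}T$, so \eqref{transport} becomes \eqref{J}. Up to sign, the components of the curvature at $x$ are
\[
X(p)\xi(r,q)-X(r)\xi(p,q)\quad\text{and}\quad X(p)\lambda(r)-X(r)\lambda(p).
\]
Substitute $f=f_T+\xi$ and $h=h_T-\frac n2\xi_q+\lambda$ in $R=S=0$. This expresses those components by terms quadratic in $T$ and terms linear in $X(p)T$ and $X(r)T$. The latter are quadratic in $T$ by \eqref{J}.
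\end{proof}

As a check, take $n=4$ and $T=\sum\binom8jt_jq^j$. The constant and leading coefficients of $J_0(T)$ are $40(t_0t_2-t_1^2)$ and $8(t_2t_8-t_3t_7)$. Multiplied by 35, they are the extreme entries of the first column in \cite[Appendix A]{Smith}.

Let $E_1,\dots,E_{n+5}$ be the vector fields on $\cB$ dual to the tautological and connection forms. Theorems~\ref{conn} and~\ref{structure} say that
\begin{equation}\label{closed}
[E_a,E_b]=\sum_cC_{ab}^c(T)E_c,\qquad E_aT=J^a(T),
\end{equation}
for polynomial maps $C_{ab}^c$ and $J^a$ depending only on $n$. The $J^a$ are the columns of a square matrix $J(T)$. The $n+1$ horizontal columns are quadratic in $T$, and the four vertical columns are linear.

\section{The Classification}\label{moduli}

Let $v\in\cP_{n+4}$ be nonzero, with $\ell$ distinct complex roots. Its zero scheme is isomorphic to $D=\operatorname{Spec}\cA$, where
\[
\cA=\bigoplus_j\mathbb K_j[t]/(t^{m_j}),\qquad\dim_\R\cA=n+4.
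\]
There is a summand with $\mathbb K_j=\R$ for each real root, and one with $\mathbb K_j=\C$ for each conjugate pair; $m_j$ is the multiplicity. The \textbf{root type} $[v]$ is the set of forms with the same algebra $\cA$. It is a $G$-invariant submanifold of dimension $\ell+1$. Put $[0]=\{0\}$.

\subsection{The Models}
Let $\cE$ be the manifold of embeddings $z:D\to\mathbb P^1$ defined over $\R$. A point of $\cE$ is a list of $(m_j-1)$-jets of local parametrizations $z_j(t)$, centered at distinct points. The embeddings that avoid $\infty$ form the open set $\cE^o\subset\cA$ of generators of the algebra $\cA$.

The group $PGL(2,\C)$ acts simply transitively on the embeddings of a complex subscheme of $D$ of length three. Hence $PGL(2,\R)$ acts freely and properly on $\cE$, and
\[
M_\cA=\cE/PGL(2,\R)
\]
is a real-analytic manifold of dimension $n+1$.

Let $\cB_\cA$ be the set of pairs $(z,v)$ such that $z\in\cE$ and $v\in\cP_{n+4}$ has zero scheme $z(D)$. It is a principal $G$-bundle over $M_\cA$. The projection $(z,v)\mapsto v$ also makes it a principal $\Aut\cA$-bundle over the root type.

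A tangent vector to $\cE$ at $z$ is a vector field $u\,\partial_q$ along $z(D)$. A pair $(z,v)$ defines a pairing of such vectors with $P\in\cP_n$, namely the total residue along $z(D)$ of $u\,\partial_q$ against the quadratic differential $P\,\dd q^2/v$. For $z\in\cE^o$, one has $u\in\cA=\R[q]/(v)$ and
\[
\pair{P,u}=\sum_{v(q)=0}\Res\frac{Pu\,\dd q}{v}.
\]
The residue pairing on $\R[q]/(v)$ is perfect. By the residue theorem, $\cP_n$ annihilates $1,z,z^2$, which span the tangent space of the $PGL(2,\R)$-orbit. So the pairing identifies $\cP_n$ with the cotangent space of $M_\cA$. The residue theorem also gives $\pair{P,(p-z)^{-1}}=P(p)/v(p)$. Thus $(z,v)$ determines the frame
\begin{equation}\label{modelframe}
X(p)=v(p)\,(p-z)^{-1}\mod\spn\{1,z,z^2\}.
\end{equation}
The transformation law of $P\,\dd q^2/v$ shows that this frame changes by \eqref{action} when $G$ acts on $(z,v)$. Hence $M_\cA$ carries a $GL(2)$-structure with frame bundle $\cB_\cA$, and $\Aut\cA$ preserves it.

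\begin{lemma}\label{model}
The structure on $M_\cA$ is integrable, and $T(z,v)=v$.
\end{lemma}

\begin{proof}
Identify an open set of $M_\cA$ with a slice in $\cE^o$ transverse to the orbits, and take $v$ monic. Then $z$ is an $\cA$-valued function on the slice. By \eqref{modelframe}, $X(p)z=f(p,z)$ for a function
\[
f(p,q)=\frac{v(p)}{p-q}+(\text{a polynomial in $p,q$ of degree at most 2 in }q).
\]
Let $p\neq r$ be real numbers that are not roots of $v$. Then $[X(p),X(r)]z=\Theta(z)$, where
\[
\Theta(q)=X(p)f(r,q)-X(r)f(p,q)+f(p,q)f_q(r,q)-f(r,q)f_q(p,q).
\]
This rational function of $q$ is $O(q^2)$ at infinity. Its only finite poles are at $p$ and $r$, and they are at most double. Its partial fraction expansion therefore proves \eqref{B}.

The coefficient of $(r-q)^{-2}$ in $\Theta$ is $f(p,r)v(r)$, and the coefficient of $(r-z)^{-2}$ in $X'(r)$ is $-v(r)$. So $f$ is the function in \eqref{bracket}, and $T=v$.

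Applying \eqref{bracket} to the function $z$ gives $R(p,r,z)=0$ in $\cA$. Hence $v$ divides $(p-q)^2(r-q)^2R(p,r,q)$. This is a polynomial in $q$ of degree at most 6, while $\deg v\geq8$. Thus $R=0$, and Theorem~\ref{thm3} applies.
\end{proof}

\subsection{The Leaves}

\begin{thm}[Classification]\label{classification}
Let $M$ be connected, with an integrable structure of degree $n\geq4$. Then $T(\cB)$ lies in a single root type $[v]$. If $v=0$, the structure is flat. Otherwise, let $\cA$ be the algebra of $v$. Then the universal cover of $M$ has a local diffeomorphism to $M_\cA$ that preserves the cones, and this map is unique up to $\Aut\cA$.

The germ of the structure at a frame $b$ is determined by $T(b)$, and every element of $\cP_{n+4}$ occurs as such a value.
\end{thm}

\begin{proof}
By Lemma~\ref{model}, $T:\cB_\cA\to[v]$ is a surjective submersion. So \eqref{closed}, applied to the models, shows that
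\begin{equation}\label{range}
\operatorname{range}J(v)=T_v[v]\qquad\text{for all }v\in\cP_{n+4}.
\end{equation}
The case $v=0$ is trivial. The vector fields $J^a$ are thus tangent to every root type, so their integral curves do not change root type. By \eqref{closed}, the root type of $T$ is locally constant on $\cB$. It is $G$-invariant and $M$ is connected, so it is constant. If $T=0$, then $\nabla$ has neither torsion nor curvature, and the structure is flat.

Otherwise, put
\[
\mathcal Z=\{(b,b')\in\cB\times\cB_\cA:T(b)=T(b')\}.
\]
This is a principal $\Aut\cA$-bundle over $\cB$. Let $E_a'$ be the vector fields of \eqref{closed} on $\cB_\cA$. By \eqref{closed}, the fields $(E_a,E_a')$ are tangent to $\mathcal Z$ and span an involutive distribution. They are $\Aut\cA$-invariant, so they define a flat connection on $\mathcal Z\to\cB$.

The distribution is invariant under the diagonal action of $G$, and it contains the tangent spaces of the $G$-orbits. It therefore descends to a flat connection on the principal $\Aut\cA$-bundle $\mathcal Z/G\to M$. Its horizontal sections are the $G$-equivariant maps $\cB\to\cB_\cA$ that preserve $T$ and the tautological and connection forms. By Theorem~\ref{conn}, these are exactly the lifts of the local diffeomorphisms $M\to M_\cA$ that preserve the cones.

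On the universal cover such a section exists, and it is unique up to $\Aut\cA$. It can be chosen to send $b$ to any $b'$ with $T(b')=T(b)$. With Lemma~\ref{model}, this proves the last assertion.
\end{proof}

\begin{cor}\label{rank}
If $v\neq0$ has $\ell$ distinct roots, then $J(v)$ has rank $\ell+1$. A structure with torsion $v$ has local symmetry algebra $\operatorname{Der}\cA$, of dimension $n+4-\ell$. The determinant of $J(v)$ is a nonzero constant times the discriminant of $v$.
\end{cor}

\begin{proof}
The rank is given by \eqref{range}. The local symmetries of $M_\cA$ come from $\Aut\cA$ by the uniqueness in Theorem~\ref{classification}, and $\Aut\cA$ acts freely on $\cB_\cA$.

The polynomial $\det J$ is nonzero and homogeneous of degree $2(n+1)+4$. It vanishes on the forms with a real multiple root, which are Zariski dense in the discriminant hypersurface. The discriminant is irreducible of the same degree, $2n+6$.
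\end{proof}

Following \cite{Smith}, call two connected integrable structures \textbf{leaf-equivalent} if they are joined by a finite chain of such structures in which neighbors share a value of $T$. Let $\mathsf p(j)$ be the number of partitions of $j$. Let $\mathsf b(j)$ be the number of compositions of $j$ up to rotation and reversal. Put $\mathsf p(0)=\mathsf b(0)=1$.

\begin{cor}\label{count}
The leaf-equivalence classes correspond to the connected components of the spaces $[v]/G$. Each component is the whole image of the torsion of one connected structure. The number of classes is
\[
1+\sum_{0\leq2j\leq n+4}\mathsf p(j)\,\mathsf b(n+4-2j),
\]
which is $63$ when $n=4$.
\end{cor}

\begin{proof}
The torsion of a connected structure has connected image in $[v]/G$. Since $\cB_\cA\to[v]$ is a fiber bundle, paths lift, and each component of $M_\cA$ maps onto a component of $[v]/G$. This proves the first two claims.

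The space $[v]/G$ is a space of divisors modulo $PGL(2,\R)$. Its components are distinguished by two data: the multiplicities of the roots in the upper half-plane, and the cyclic sequence of multiplicities of the real roots, up to reversal. This gives the formula, where the first term counts the flat class. For $n=4$, the values of $\mathsf b$ at $8,6,4,2,0$ are $29,12,5,2,1$. The total is $1+29+12+10+6+5=63$.
\end{proof}

The proof of \cite[Theorem 5.3]{Smith} shows that leaves and root types have the same tangent spaces. That identifies them only up to connected components. In Smith's notation, each of the root types
\[
\{4,2,1,1\},\ \{3,3,1,1\},\ \{3,2,2,1\},\ \{3,2,1,1,1\},\ \{2,2,2,1,1\},\ \{2,2,1,1,[1,1]\}
\]
contains two classes, and $\{2,2,1,1,1,1\}$ contains three. The group $G$ is the full symmetry group of the cone, so no other convention gives fewer classes. Corollary~\ref{count} also shows that $T$ can be surjective on every leaf, contrary to the expectation in \cite[Section 5.1]{Smith}.

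\section{GL(2) PDEs}\label{PDEs}

Let $n=2N-2$ with $N\geq3$. Let $\Lambda$ be the Lagrangian Grassmannian of $\R^{2N}$, with its usual charts by symmetric matrices $U$. Put $e_p=(1,p,\dots,p^{N-1})^t$. A frame field defines a 1-form $\alpha$, with values in the Hankel matrices, by $\alpha(X(p))=e_pe_p^t$.

\begin{defn}
A \textbf{Hessian realization} of the structure is an immersion $M\to\Lambda$ such that, locally, $\dd U=\pm B\alpha B^t$ for some invertible matrix function $B$.
\end{defn}

The definition is independent of the frame field and the chart. Setting $U=(u_{ij})$, the image is a system of $\frac12(N-1)(N-2)$ equations on the Hessian of a function $u$ of $N$ variables. For $N=3$ this is a hyperbolic equation with its induced $GL(2)$-structure, as in \cite{FHK,Smith}. \emph{Complex} realizations are defined in the same way, with $U$ and $B$ complex.

\begin{thm}\label{embed}
A structure of degree $2N-2\geq4$ has local Hessian realizations if and only if it is 2-integrable. Locally, the realization is unique up to the conformal symplectic group $CSp(N)$. Complex realizations are unique up to $CSp(N,\C)$.
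\end{thm}

\begin{proof}
Consider 1-forms with values in the symplectic algebra,
\[
\eta=\begin{pmatrix}-\beta^t&\gamma\\ \alpha&\beta\end{pmatrix},\qquad\gamma=\gamma^t.
\]
The equation $\dd\eta+\eta\wedge\eta=0$ consists of
\begin{gather}
\dd\alpha+\beta\wedge\alpha-\alpha\wedge\beta^t=0,\label{mc1}\\
\dd\beta+\beta\wedge\beta+\alpha\wedge\gamma=0,\label{mc2}\\
\dd\gamma-\beta^t\wedge\gamma+\gamma\wedge\beta=0.\label{mc3}
\end{gather}
A solution is locally $g^{-1}\dd g$ for a map $g:M\to Sp(N)$, unique up to left translation \cite[Theorem 1.6.10]{IL}. The first $N$ columns of $g$ span a realization. Conversely, after replacing $U$ by $-U$ if necessary, a realization has the lift
\[
g=\begin{pmatrix}I&0\\U&I\end{pmatrix}\begin{pmatrix}(B^t)^{-1}&0\\0&B\end{pmatrix},
\]
and $g^{-1}\dd g$ has lower-left block $\alpha$.

Write $\beta_p=\beta(X(p))$, and similarly for other forms. Put $a\odot b=ab^t+ba^t$. Then \eqref{mc1} is equivalent to
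\begin{equation}\label{mc1'}
\alpha([X(p),X(q)])=(\beta_pe_q)\odot e_q-(\beta_qe_p)\odot e_p.
\end{equation}

\emph{Necessity.} Regard $P,Q\in\cP_{N-1}$ as column vectors, so that $P^t\alpha(Y)Q=\pair{PQ,Y}$. If $P$ and $Q$ both vanish at $p$ and $q$, then \eqref{mc1'} shows that $PQ$ annihilates $[X(p),X(q)]$. Such products span the multiples of $(\zeta-p)^2(\zeta-q)^2$. So \eqref{B} holds.

\emph{Construction of $\beta$.} Assume \eqref{B}, and put
\[
\beta_pe_q=-f(p,q)e_q'-\tfrac12h(p,q)e_q+\frac{T_{N+1}(p,q)}{(p-q)^2}\,e_p.
\]
Since $T_{N+1}=T(q)+\frac12(p-q)T'(q)+O((p-q)^2)$, the poles cancel by \eqref{polar}. By the growth estimates of Lemma~\ref{poles}, the right side has degree at most $n$ in $p$ and at most $N-1$ in $q$. So it defines a matrix-valued 1-form $\beta$. The polarization $T_{N+1}$ is symmetric in $p$ and $q$, so its terms cancel in \eqref{mc1'}. What remains is \eqref{bracket}.

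\emph{Construction of $\gamma$.} Put $\Omega=\dd\beta+\beta\wedge\beta$. Differentiating \eqref{mc1} gives $\Omega\wedge\alpha+\alpha\wedge\Omega^t=0$, that is,
\[
(\Omega_{qr}e_p)\odot e_p+(\Omega_{rp}e_q)\odot e_q+(\Omega_{pq}e_r)\odot e_r=0.
\]
For distinct $p,q,r$ the vectors $e_p,e_q,e_r$ are independent. So the three vectors in parentheses are combinations of them, with a skew matrix of coefficients. This means that
\[
\Omega_{qr}e_p=K(q,r,p)e_q-K(r,q,p)e_r,\qquad K(q,r,p)=K(p,r,q).
\]
Applying the row vector $(-r,1,0,\dots,0)$ shows that $(q-r)K(q,r,p)$ is a polynomial. It vanishes at $q=r$, because $\Omega_{qq}=0$. Hence $K$ is a polynomial, of degree at most $n$ in $r$ and at most $N-1$ in $p$. By symmetry its degree in $q$ is also at most $N-1$. Thus $K(q,r,p)=-e_q^t\gamma_re_p$ for a 1-form $\gamma$ with symmetric values, and this is \eqref{mc2}.

Let $\Psi$ be the left side of \eqref{mc3}. Differentiating \eqref{mc2} gives $\alpha\wedge\Psi=0$, that is, $\sum_{\mathrm{cyclic}}e_p(e_p^t\Psi_{qr})=0$. Therefore $e_p^t\Psi_{qr}=0$ for all $p$, and $\Psi=0$. This proves existence.

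\emph{Uniqueness.} The difference $\bar\beta$ of two solutions of \eqref{mc1'} satisfies $(\bar\beta_pe_q)\odot e_q=(\bar\beta_qe_p)\odot e_p$. Hence $\bar\beta_pe_q=s(p,q)e_p$ with $s$ symmetric. The first component shows that $s$ is a polynomial of degree at most $N-1$ in $q$, and so also in $p$. Thus $\bar\beta=\alpha\mathsf s$ for a symmetric matrix function $\mathsf s$.

Multiplying $g$ on the right by $\left(\begin{smallmatrix}I&\mathsf s\\0&I\end{smallmatrix}\right)$ adds $\alpha\mathsf s$ to $\beta$, and changes neither $\alpha$ nor the realization. So two realizations have lifts with the same $\alpha$ and $\beta$. By \eqref{mc2}, the difference $\bar\gamma$ of their remaining blocks satisfies $e_qe_q^t\bar\gamma_r=e_re_r^t\bar\gamma_q$. This forces $\bar\gamma=0$, so the lifts differ by a constant. The same argument works over $\C$.
\end{proof}

\subsection{Regularized Periods}
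The flat structure is realized by the linear space of Hankel matrices. By Theorem~\ref{classification}, it remains to realize each $M_\cA$.

Let $z\in\cE^o$, with monic equation $v$ of degree $2N+2$. Let $a_1,\dots,a_\ell$ be the distinct complex roots, with multiplicities $m_j$. Choose local parametrizations $q=z_j(t)$ at the $a_j$ that extend the jets given by $z$. Join a base point $q_0$ to the roots by arcs in $\C$ that are disjoint except at $q_0$. Their complement $\Delta$ in the Riemann sphere is simply connected; fix a branch of $w=\sqrt v$ on it.

Number the roots so that the boundary of $\Delta$, traversed with $\Delta$ on the right, is a succession of loops $C_1,\dots,C_\ell$. The loop $C_j$ runs out along the $j$th arc, anticlockwise around $a_j$, and back to $q_0$.

Call a meromorphic function $F$ on $\Delta$ \emph{admissible} if $\dd F=P\,\dd q/w$ for a rational function $P$ with no poles on the closed arcs. Each $P\in\cP_{N-1}$ gives a holomorphic admissible function $F_P$, unique up to a constant. Let $F_{j-1}$ and $F_j$ be the values of $F$ at the start and end of $C_j$, so that $F_0=F_\ell$. Put
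\[
\delta_j=F_j-F_{j-1},\qquad\mu_j=\tfrac12(F_{j-1}+F_j).
\]
Near $a_j$, for fixed branches of $\log t$ and $t^{1/2}$,
\begin{equation}\label{expansion}
F=c_j+\rho_j\log t+\sum_{\nu\neq0}c_{j,\nu}t^\nu,\qquad\nu\in\tfrac12m_j+\mathbb Z,\quad\nu\geq1-\tfrac12m_j.
\end{equation}
If $m_j$ is even, then $\delta_j=2\pi\ii\rho_j$. If $m_j$ is odd, then $\rho_j=0$ and $c_j=\mu_j$.

The \textbf{period vector} of $F$ is
\[
\Pi(F)=\big(F_j;\ c_j;\ c_{j,\nu}\ \text{for }0<|\nu|\leq\tfrac12m_j-1\big).
\]
Changing $z_j(t)$ by $O(t^{m_j})$ changes \eqref{expansion} by $O(t^{m_j/2})$. So $\Pi(F)$ depends only on the jets of the $z_j$. It lies in the complex vector space $\widetilde H$ of all such lists with $c_j=\mu_j$ for odd $m_j$, whose dimension is $\ell+\sum(m_j-1)=2N+2$.

On $\widetilde H$ define
\[
\sigma(\Pi,\hat\Pi)=\sum_j\Big(2\pi\ii\sum_\nu\nu\,c_{j,-\nu}\hat c_{j,\nu}+c_j\hat\delta_j-\delta_j\hat c_j+\delta_j\hat\mu_j\Big).
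\]
This form is skew, because $\sum_j(\delta_j\hat\mu_j+\mu_j\hat\delta_j)$ telescopes to zero. Its radical contains two independent vectors. One is $\Pi(1)$. The other has all $c_j$ and $c_{j,\nu}$ zero, and $F_j=(-1)^{m_j}F_{j-1}\neq0$. Changing the constant of integration, or moving $q_0$ slightly, changes $\Pi(F_P)$ by multiples of these vectors.

Let $H$ be the quotient of $\widetilde H$ by the radical of $\sigma$. It is a symplectic space of dimension at most $2N$, independent of $z$. The subspace
\[
L_z=\{\Pi(F_P):P\in\cP_{N-1}\}\subset H
\]
is well defined locally on $\cE^o$, and varies analytically with $z$.

\begin{thm}\label{periods}
The space $H$ has dimension $2N$, each $L_z$ is Lagrangian, and $z\mapsto L_z$ is locally a complex realization of $M_\cA$.

Explicitly, let the columns of $\binom{\Pi_1}{\Pi_2}$ be the period vectors of $\int q^j\,\dd q/w$, for $0\leq j\leq N-1$, in a symplectic basis of $H$ for which $\Pi_1$ is invertible. Then every real Hessian realization of $M_\cA$ is locally given by
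\[
(u_{ij})=\Pi_2\,\Pi_1^{-1},
\]
up to a constant element of $CSp(N,\C)$.
\end{thm}

\begin{proof}
First, admissible functions satisfy the bilinear relation
\begin{equation}\label{bilinear}
\sigma(\Pi(F),\Pi(\hat F))=\sum_j\int_{C_j}F\,\dd\hat F=-2\pi\ii\sum_\Delta\Res F\,\dd\hat F.
\end{equation}
The second equality is the residue theorem. For the first, consider one loop and drop the index $j$. If $m$ is odd, the form $(F-c)\,\dd\hat F$ is single-valued around the root. The integral is then $2\pi\ii\sum\nu c_{-\nu}\hat c_\nu+c\hat\delta$, and $\delta(\hat\mu-\hat c)=0$. If $m$ is even, integrate \eqref{expansion} around a small circle starting at $t_0$. The result is
\[
2\pi\ii\sum_\nu\nu c_{-\nu}\hat c_\nu+c\hat\delta-\delta\hat c+\delta\big(\hat F(t_0)+\tfrac12\hat\delta\big).
\]
The two sides of the arc add $\delta(\hat F_{j-1}-\hat F(t_0))$. In both cases the total is the $j$th summand of $\sigma$. This proves \eqref{bilinear}, and shows that $L_z$ is isotropic.

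Next, let $p$ be real and large. Let $\Phi_s$ be the flow of $(p-q)^{-1}\partial_q$, defined near the arcs. Use it to move $z$, the arcs and the parametrizations, so that $\dot z=(p-z)^{-1}$. Keep $P\in\cP_{N-1}$ fixed, and let $F_s$ be a primitive of $P\,\dd q/\sqrt{v_s}$ depending smoothly on $s$. The period vector of $F_s$ is computed from $F_s\circ\Phi_s$ along the original loops. Its derivative at $s=0$ is therefore $\Pi(\dot F)$, where
\[
\dot F=\partial_sF_s+\frac{P(q)}{(p-q)w}.
\]
The function $\dot F$ is admissible, because $v_s\circ\Phi_s$ vanishes at $a_j$ to order exactly $m_j$. The first summand is holomorphic on $\Delta$, and the only pole of the second is at $q=p$. So \eqref{bilinear} gives, for $Q\in\cP_{N-1}$,
\begin{equation}\label{rauch}
\sigma(\Pi(\dot F),\Pi(F_Q))=2\pi\ii\,\frac{P(p)Q(p)}{v(p)}=2\pi\ii\pair{PQ,\dot z}.
\end{equation}

If $Q\neq0$, then \eqref{rauch} shows that $\Pi(F_Q)\neq0$ in $H$. Hence $\dim L_z=N$. As $L_z$ is isotropic and $\dim H\leq2N$, it follows that $\dim H=2N$ and $L_z$ is Lagrangian.

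The vectors $(p-z)^{-1}$ span $T_z\cE$. So \eqref{rauch} says that the derivative of $L_z$ in any direction $u$ is the quadratic form $2\pi\ii\pair{PQ,u}$ on $L_z\cong\cP_{N-1}\otimes\C$. This vanishes along the $PGL(2,\R)$-orbits, and equals $2\pi\ii\,\alpha$ on $M_\cA$. Thus $z\mapsto L_z$ is a complex realization. The last assertion follows from the uniqueness in Theorem~\ref{embed}.
\end{proof}

When the roots are simple, $\Pi_2\Pi_1^{-1}$ is the usual period matrix of a hyperelliptic curve of genus $N$. For $N=3$ this is the equation of \cite{CF}. Together with the wave equation, Theorem~\ref{periods} covers every integrable hyperbolic Hessian equation in three variables.

For a degenerate example, take $N+1$ real double roots. Fix one of them, with its jet, at $\infty$. Write the others as $z_j=a_j+b_jt$, with $a_1<\dots<a_N$. Put $U_{jj}=\log|b_j|$, and $U_{jk}=\log|a_j-a_k|$ for $j\neq k$. Along $(p-z)^{-1}$ one finds $\dot U_{jk}=(p-a_j)^{-1}(p-a_k)^{-1}$ for all $j,k$, so $U$ is a realization. Its image is the familiar dispersionless Hirota system
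\[
e^{u_{ij}}+e^{u_{jk}}=e^{u_{ik}},\qquad i<j<k.
\]

\begin{cor}
Let $N\geq4$. Let $M\subset\Lambda$ be a submanifold each of whose tangent spaces is congruent, in a chart, to the space of Hankel matrices. Then $M$ is locally equivalent either to the linear space of Hankel matrices or to one of the period images of Theorem~\ref{periods}.
\end{cor}

\begin{proof}
The rank-one tangent vectors define a structure of degree $2N-2\geq6$, and the inclusion realizes it. It is 2-integrable by Theorem~\ref{embed}, and so integrable by Theorem~\ref{thm3}. Now apply Theorems~\ref{classification} and~\ref{periods}.
\end{proof}

\section{Concluding Remarks}

The 2-integrable $GL(2)$-structures are now known in every degree $n\geq4$. In degree 4 they are locally the hyperbolic Hessian equations in three variables, modulo $CSp(3)$. In higher degree they are locally the flat structure and the spaces $M_\cA$.

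Three questions are not settled here.
\begin{enumerate}
\item[Q1] Can the $(n-1)$-integrable structures be described? Proposition~\ref{sharp} shows that they form a strictly larger class than the integrable ones.
\item[Q2] A rational curve of rank-one symmetric matrices has even degree, so structures of odd degree have no Hessian realization. Is there an analogue of Theorem~\ref{embed} in ordinary Grassmannians? The constructions of \cite{OS,DFKN} suggest that it would involve parameters.
\item[Q3] How does the classification extend to equations that involve lower derivatives? This question from \cite{Smith} is not addressed by the methods above.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BJK} M. Benfield, H. K. Jenssen and I. A. Kogan, \emph{A generalization of an integrability theorem of Darboux}, J. Geom. Anal. \textbf{29} (2019).

\bibitem{CF} F. Cl\'ery and E. V. Ferapontov, \emph{Dispersionless Hirota equations and the genus 3 hyperelliptic divisor}, Comm. Math. Phys. \textbf{376} (2020); arXiv:1804.07724.

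\bibitem{Darboux} G. Darboux, \emph{Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, 2nd ed., Gauthier-Villars, Paris, 1910.

\bibitem{DFKN} B. Doubrov, E. V. Ferapontov, B. Kruglikov and V. S. Novikov, \emph{On integrability in Grassmann geometries: integrable systems associated with fourfolds in $\mathbf{Gr}(3,5)$}, Proc. London Math. Soc. \textbf{116} (2018); arXiv:1503.02274.

\bibitem{FHK} E. V. Ferapontov, L. Hadjikos and K. R. Khusnutdinova, \emph{Integrable equations of the dispersionless Hirota type and hypersurfaces in the Lagrangian Grassmannian}, Int. Math. Res. Not. (2010); arXiv:0705.1774.

\bibitem{GT} J. Gibbons and S. P. Tsarev, \emph{Reductions of the Benney equations}, Phys. Lett. A \textbf{211} (1996), 19--24.

\bibitem{IL} T. A. Ivey and J. M. Landsberg, \emph{Cartan for Beginners}, Graduate Studies in Mathematics 61, Amer. Math. Soc., 2003.

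\bibitem{Od} A. Odesskii, \emph{Integrable structures of dispersionless systems and differential geometry}, arXiv:1609.08969.

\bibitem{OS} A. V. Odesskii and V. V. Sokolov, \emph{Integrable pseudopotentials related to generalized hypergeometric functions}, Selecta Math. \textbf{16} (2010), 145--172.

\bibitem{Thesis} A. D. Smith, \emph{Integrability of Second-Order Partial Differential Equations and the Geometry of $GL(2)$-Structures}, Ph.D. thesis, Duke University, 2009.

\bibitem{Smith} A. D. Smith, \emph{Integrable $GL(2)$ geometry and hydrodynamic partial differential equations}, Comm. Anal. Geom. \textbf{18} (2010), 743--790; arXiv:0912.2789.

\bibitem{SmithII} A. D. Smith, \emph{A geometry for second-order PDEs and their integrability, Part I}, arXiv:1010.6010.

\bibitem{TT} K. Takasaki and T. Takebe, \emph{Loewner equations, Hirota equations and reductions of universal Whitham hierarchy}, arXiv:0808.1444.

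\end{thebibliography}

\end{document}
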